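\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\BC{{\mathbb{C}}}
\def\BD{{\mathbb{D}}}
\def\BP{{\mathbb{P}}}
\def\CE{{\mathcal{E}}}
\def\CO{{\mathcal{O}}}
\def\CT{{\mathcal{T}}}
\def\ft{{\mathfrak{t}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Chern filtration in rank three]{Chern filtrations, rank three bundles and del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in every genus, the formula conjectured by Lim, Moreira and Pi for the Chern filtration on the cohomology of the moduli space of stable rank three bundles on a curve. The proof identifies the associated graded ring with the cohomology of a self-dual vector bundle on a family of singular del Pezzo surfaces, and shows that this ring satisfies Poincar\'e duality.
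\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Moduli of bundles}

Let $\Sigma$ be a smooth projective complex curve of genus $g \geq 2$. For coprime integers $r \geq 2$ and $d$, let $N_{r,d}$ be the moduli space of stable bundles on $\Sigma$ of rank $r$ and fixed determinant of degree $d$. All cohomology will have complex coefficients. Choose a symplectic basis $e_1,\dots,e_{2g}$ of $H^1(\Sigma)$, and decompose the Chern classes of the normalized universal bundle as
$$
c_k(\mathbb{U}) = \alpha_k \otimes \mathrm{pt} + \sum_{j=1}^{2g} \psi_{k,j} \otimes e_j + \beta_k \otimes 1, \qquad 2 \leq k \leq r.
$$
Let $\BD$ be the free supercommutative algebra on the symbols $\alpha_k,\psi_{k,j},\beta_k$. By \cite{AB}, it surjects onto $H^*(N_{r,d})$. The Betti numbers \cite{DR} and the intersection numbers \cite{W,JK} of $N_{r,d}$ are known, and a complete set of relations in rank three was given in \cite{E}.

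\medskip

\subsection{The Chern filtration}

Give $\alpha_k,\psi_{k,j},\beta_k$ the \emph{Chern degree} $k$. The monomials of Chern degree at most $i$ span the $i$-th step of the \emph{Chern filtration}
$$
C_0 H^*(N_{r,d}) \subset C_1 H^*(N_{r,d}) \subset \dots \subset H^*(N_{r,d}).
$$
For Higgs bundles, the analogous filtration is the perverse filtration of the Hitchin map \cite{HMMS,MS}, and relative hard Lefschetz makes it symmetric. No such fibration is available for $N_{r,d}$. Lim, Moreira and Pi \cite{LMP} nevertheless found a symmetry in rank two, by computing the refined Poincar\'e polynomial
$$
\Omega(N_{r,d},q,t) = \sum_{i,j \geq 0} \dim \gr^C_i H^{i+j}(N_{r,d})\, q^i t^j .
$$
In rank three they conjectured a closed formula \cite[Conjecture 0.7]{LMP}, and verified it for $g = 2,3$. Our main result is that their conjecture holds.

\medskip

\begin{theorem}
\label{thm:main}
For all $g \geq 2$ and all $d$ coprime to $3$, the polynomial $\Omega(N_{3,d},q,t)$ equals
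\begin{multline}
\label{eqn:phi}
\Phi(q,t) = \frac{1}{(1-q^2)(1-q^2t^2)(1-q^3t)(1-q^3t^3)} \bigg( (1+q^2t)^{2g}(1+q^3t^2)^{2g} \\
- q^{4g-2} \frac{(1+qt)(1-q^3t)}{1-t^2} (1+t)^{2g}(1+qt^2)^{2g} \\
+ q^{4g-2}t^{2g} \frac{(1-q^2)(1+qt+q^2t^2)}{1-t^2} (1+q)^{2g}(1+t)^{2g} \bigg).
\end{multline}
\end{theorem}

\medskip

We also obtain the rank three cases of \cite[Question 0.8 and Conjecture 0.9]{LMP}. We do not settle these two problems in rank $r \geq 4$.

\medskip

\begin{corollary}
\label{cor:main}
The intersection form induces perfect pairings
$$
\gr^C_i H^*(N_{3,d}) \otimes \gr^C_{10(g-1)-i} H^*(N_{3,d}) \longrightarrow \BC
$$
for all $i$. Moreover, we have
\begin{align*}
\Omega(N_{3,d},q,t) &= q^{10(g-1)}t^{6(g-1)}\, \Omega(N_{3,d},q^{-1},t^{-1}), \\
\Omega(N_{3,d},q,-1) &= (1-q^2)^{2g-2}(1+q^3)^{2g-2}.
\end{align*}
\end{corollary}

\medskip

\subsection{A family of surfaces}

Both statements come from a geometric model of the associated graded ring. Let $A = \BC[a_2,a_3]$ and $S = \Spec A$. Let $h,s_2,s_3,n$ be coordinates of degrees $1,1,1,2$ on the weighted projective stack $\BP(1,1,1,2)$, and set
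\begin{equation}
\label{eqn:x}
X = \Big\{ hn = s_2^3 - a_2 s_2 s_3^2 - a_3 s_3^3 \Big\} \subset \BP(1,1,1,2) \times S.
\end{equation}
In Section \ref{sec:surfaces} we construct a vector bundle $\CT$ of rank four on $X$, and an action of $\BD$ on the sheaf
$$
\CE = \Lambda^\bullet \big( (\CT^\vee)^{\oplus g} \big) \otimes \CO(-1).
$$

\begin{theorem}
\label{thm:model}
We have $H^i(X,\CE) = 0$ for $i \neq 2$, and there is an isomorphism of $\BD$-modules
$$
\gr^C H^*(N_{3,d}) \cong H^2(X,\CE).
$$
\end{theorem}

\medskip

The three terms of \eqref{eqn:phi} are the contributions of the three torus fixed points of $X$, and the symmetry in Corollary \ref{cor:main} comes from Serre duality.

\medskip

Our starting point is the leading term of the residue formula of \cite{JK}, which was isolated in \cite{EK} and \cite[Section 1]{LMP}. The open set $\{h \neq 0\}$ is the Lie algebra of the universal centralizer of $\mathrm{SL}_3$. Related compactifications were constructed in \cite{B} for the centralizer itself, and in \cite{ArB} for linear spaces. The bundle $\CE$ encodes growth conditions as one of three variables moves away from the other two. Conditions of this type describe the perverse filtration on cohomological Hall algebras in \cite{JN}.

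\bigskip

\section{The leading term of the integral}
\label{sec:leading}

From now on $r = 3$ and $N = N_{3,d}$, so that $\dim N = 8(g-1)$. In this Section, we reduce the problem to the study of a single functional on $\BD$, and we express this functional as a differential form.

\medskip

\subsection{Notations}
\label{sub:notations}

An element of $\BD$ of Chern degree $i$ and cohomological degree $i+j$ will be said to have \emph{weight} $q^it^j$. Thus $\alpha_k$, $\psi_{k,j}$, $\beta_k$ have weights $q^kt^{k-2}$, $q^kt^{k-1}$, $q^kt^k$. The graded dual $\BD^\vee$ is a $\BD$-module via $(\sigma \mu)(\rho) = \mu(\rho\sigma)$. Its socle, i.e. the subspace killed by all the generators, is one-dimensional.

\medskip

Let $\ft = \{x \in \BC^3 : x_1+x_2+x_3 = 0\}$, with the standard form $\langle \cdot,\cdot \rangle$. We identify $A$ with $\BC[\ft]^{S_3}$ by setting $a_k = \frac 1k \sum_i x_i^k$, so that the $x_i$ are the roots of $x^3-a_2x-a_3$. Let $\Delta = \prod_{i<j}(x_i-x_j)$ and $G_{kl} = \langle \nabla a_k, \nabla a_l \rangle \in A$. Then
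$$
\det G = \tfrac 13 (4a_2^3-27a_3^2) = \tfrac 13 \Delta^2.
$$
For two further variables $\delta_2,\delta_3$, let $y \in \ft$ be the gradient of $\delta_2a_2+\delta_3a_3$, and let $\mathsf{H} \in \mathrm{End}(\ft)$ be its Hessian. Explicitly,
\begin{equation}
\label{eqn:y}
y_i = \delta_2x_i+\delta_3 \left(x_i^2 - \tfrac 23 a_2 \right), \qquad y_i-y_j = (x_i-x_j)(\delta_2-\delta_3x_k)
\end{equation}
whenever $\{i,j,k\} = \{1,2,3\}$.

\medskip

Put $u_1 = x_1-x_2$ and $u_2 = x_2-x_3$. We write $\Res = \Res_{u_1=0}\Res_{u_2=0}$, where the residues are taken for fixed $\delta_2 \neq 0$ and $\delta_3$. Finally, let $\zeta^1,\dots,\zeta^{2g}$ be odd variables with values in $\ft$. To a monomial $\Psi$ in the $\psi_{k,j}$ we attach the Berezin integral
$$
B_\Psi = \int d\zeta \ \Psi \Big|_{\psi_{k,j} = \langle \nabla a_k,\zeta^j \rangle} \exp \bigg( \sum_{j=1}^g \langle \mathsf{H} \zeta^j,\zeta^{j+g} \rangle \bigg) \ \in A[\delta_2,\delta_3].
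$$

\medskip

\subsection{The residue formula}

Besides the surjectivity of $\BD \to H^*(N)$, we need two known results about $N$. The first is its Poincar\'e polynomial \cite{DR}, which is
$$
\frac{(1+t^3)^{2g}(1+t^5)^{2g} - t^{4g-2}(1+t^2)^2(1+t)^{2g}(1+t^3)^{2g} + t^{6g-2}(1+t^2+t^4)(1+t)^{4g}}{(1-t^2)(1-t^4)^2(1-t^6)}.
$$
In the notation of \eqref{eqn:phi}, this says that
\begin{equation}
\label{eqn:betti}
\sum_i \dim H^i(N)\, t^i = \Phi(t,t).
\end{equation}

\medskip

The second is Witten's formula for the intersection numbers \cite{W}, in the residue form proved by Jeffrey and Kirwan \cite[Theorem 9.12]{JK}. We rescale the generators of $\BD$ by nonzero constants, which does not change the Chern filtration. The formula then says that for every polynomial $P$ and every monomial $\Psi$,
\begin{equation}
\label{eqn:jk}
\int_N e^{\delta_2\alpha_2+\delta_3\alpha_3} P(\beta_2,\beta_3) \Psi = \kappa \Res \frac{K \cdot P(a_2,a_3) B_\Psi}{\Delta^{2g-2}(e^{y_1-y_2}-1)(e^{y_2-y_3}-1)}.
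\end{equation}
Here $\kappa \neq 0$ is a constant. The factor $K$ is an average of exponentials which depends on $d$, and we only use that it equals $1$ at $\delta_2 = \delta_3 = 0$. The value of $\delta_2$ is fixed in \cite{JK}, and the general case follows by rescaling $x$.

\medskip

\begin{definition}
Let $\lambda \in \BD^\vee$ be the functional which equals $\kappa^{-1} \int_N$ in Chern degree $10(g-1)$, and vanishes in all other Chern degrees.
\end{definition}

\medskip

The following is essentially contained in \cite{EK} and \cite[Section 1]{LMP}.

\medskip

\begin{proposition}
\label{prop:leading}
The integral $\int_N$ vanishes in Chern degree less than $10(g-1)$. The functional $\lambda$ is nonzero, and
\begin{equation}
\label{eqn:lambda}
\lambda \left( e^{\delta_2\alpha_2+\delta_3\alpha_3} P(\beta_2,\beta_3) \Psi \right) = \Res \frac{P(a_2,a_3) B_\Psi}{\Delta^{2g-2}(y_1-y_2)(y_2-y_3)}.
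\end{equation}
The identity of $\BD$ induces a surjection of bigraded algebras
\begin{equation}
\label{eqn:surjection}
\gr^C H^*(N) \twoheadrightarrow \BD/\Ann(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Psi$ has $p$ factors. Then $B_\Psi$ is homogeneous of degree $2g-p/2$ in $\delta_2,\delta_3$. Hence the right-hand side of \eqref{eqn:jk} starts in degree $2g-2-p/2$, with $\kappa$ times the right-hand side of \eqref{eqn:lambda}. A monomial of top cohomological degree with $m$ factors $\alpha$ and $p$ factors $\psi$ has Chern degree $8(g-1)+m+p/2$. This proves the vanishing statement and \eqref{eqn:lambda}. For $P = \Delta^{2g-2}$ and $\Psi = 1$, the residue is a nonzero multiple of $\delta_2^{2g-2}$, so $\lambda \neq 0$.

\medskip

Now let $\rho \in \BD$ vanish in $H^*(N)$, and let $\rho_i$ be its component of highest Chern degree $i$. For every $\sigma$ of Chern degree $10(g-1)-i$, we have $\kappa \lambda(\sigma\rho_i) = \int_N \sigma\rho = 0$. Thus $\rho_i \in \Ann(\lambda)$, which gives \eqref{eqn:surjection}.
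\end{proof}

\medskip

\subsection{Differential forms}

Let $U_0 = \Spec A[\delta_2,\delta_3]$, and write $\partial_k = \partial/\partial\delta_k$. Consider
$$
F = \Gamma \left(U_0, \Lambda^\bullet \big( (\Omega^1_{U_0})^{\oplus g} \big) \right),
$$
and denote by $\omega^{(j)}$ the copy of a $1$-form $\omega$ in the $j$-th summand. We let $\BD$ act on $F$ by the following supercommuting $A$-linear operators, where $1 \leq j \leq g$:

\medskip

\begin{itemize}
\item $\beta_k$ is multiplication by $a_k$;
\item $\alpha_k$ is the Lie derivative along $\partial_k$;
\item $\psi_{k,j}$ is exterior multiplication by $da_k^{(j)}$;
\item $\psi_{k,j+g}$ is contraction with $\partial_k$ in the $j$-th summand.
\end{itemize}

\medskip

Let $\ev \colon F \to A[\delta_2,\delta_3]$ set all the $d\delta_k^{(j)}$ to zero, and then extract the coefficient of $\prod_j da_2^{(j)} \wedge da_3^{(j)}$. Up to sign, the maps $m \mapsto \ev(\Psi m)$ are the coordinates of the free $A[\delta_2,\delta_3]$-module $F$ in its monomial basis.

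\medskip

Let $E$ be the graded dual of $A$. By Taylor's formula, there is an isomorphism of $\BD$-modules
\begin{equation}
\label{eqn:dictionary}
F \otimes_A E \cong \BD^\vee
\end{equation}
under which $m$ corresponds to the functional $\mu$ determined by
$$
\mu \left( e^{\delta_2\alpha_2+\delta_3\alpha_3} P(\beta_2,\beta_3) \Psi \right) = \ev(\Psi m)(P) \in \BC[\delta_2,\delta_3].
$$

\medskip

To describe $\lambda$ in these terms, we introduce the $1$-forms $\theta_k = \sum_i x_i^{k-1}dy_i = \langle \nabla a_k, dy \rangle$. They are regular on $U_0$, since \eqref{eqn:y} gives
\begin{equation}
\label{eqn:theta}
\begin{aligned}
\theta_2 &= 2a_2\, d\delta_2 + 3a_3\, d\delta_3 + \delta_2\, da_2 + 2\delta_3\, da_3, \\
\theta_3 &= 3a_3\, d\delta_2 + \tfrac 23 a_2^2\, d\delta_3 + \tfrac 23 a_2\delta_3\, da_2 + \delta_2\, da_3.
\end{aligned}
\end{equation}
Set $\Theta = \prod_{j=1}^g \theta_2^{(j)} \wedge \theta_3^{(j)} \in F$ and
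$$
Z = \prod_{i=1}^3 (\delta_2-\delta_3x_i) = \delta_2^3 - a_2\delta_2\delta_3^2 - a_3\delta_3^3.
$$

\medskip

\begin{proposition}
\label{prop:form}
There exist $\varepsilon_2,\varepsilon_3 \in E$ such that, under \eqref{eqn:dictionary}, we have
$$
\lambda = \frac{\delta_2}{Z}\, \Theta \otimes \varepsilon_2 + \frac{\delta_3}{Z}\, \Theta \otimes \varepsilon_3 \qquad \text{in } F[Z^{-1}] \otimes_A E.
$$
\end{proposition}

\begin{proof}
We first claim that $\ev(\Psi\Theta) = cB_\Psi$, for a constant $c \neq 0$ independent of $\Psi$. We may check this on $\{\Delta \neq 0\} \subset \ft \times \BC^2$, where $(x,y)$ are coordinates. Choose an orthonormal basis of $\ft$, and let $J = \det(\nabla a_2,\nabla a_3)$. Then
$$
da_2 \wedge da_3 = J\, d^2x, \qquad \theta_2 \wedge \theta_3 = J\, d^2y.
$$
Put $\zeta^j = dx^{(j)}$. Up to a constant, $d^2y^{(j)}$ is the Berezin integral of $\exp \langle dy^{(j)},\zeta^{j+g} \rangle$ over $\zeta^{j+g}$. On the product of these exponentials, $\psi_{k,j}$ acts as left multiplication by $\langle \nabla a_k,\zeta^j \rangle$, for all $1 \leq j \leq 2g$. The map $\ev$ substitutes $\mathsf{H}\zeta^j$ for $dy^{(j)}$, integrates over $\zeta^1,\dots,\zeta^g$, and divides by $J^g$. This proves the claim.

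\medskip

Next, \eqref{eqn:y} gives
$$
\frac 1{(y_1-y_2)(y_2-y_3)} = \frac{\delta_2-\delta_3x_2}{u_1u_2Z}.
$$
Define the homogeneous functionals
$$
\varepsilon_2(P) = \frac 1c \Res \frac{P}{\Delta^{2g-2}u_1u_2}, \qquad \varepsilon_3(P) = - \frac 1c \Res \frac{x_2P}{\Delta^{2g-2}u_1u_2}.
$$
The elements $a_2,a_3$ act locally nilpotently on $E$. Hence inverting $Z$ in $F \otimes_A E$ is the same as inverting $\delta_2$, and $Z^{-1}$ acts through its expansion in powers of $a_2,a_3$. This is also the expansion used in the residue. By \eqref{eqn:lambda}, the two sides of the required identity therefore have the same coordinates $\ev(\Psi \,\cdot\,)$.
\end{proof}

\bigskip

\section{A family of del Pezzo surfaces}
\label{sec:surfaces}

We will now extend the $\BD$-module $F$ to a vector bundle on the stack $X$ of \eqref{eqn:x}. The main result of this Section is that the extension has no cohomology on the fibers over $S \setminus \{0\}$.

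\medskip

\subsection{Three charts}
\label{sub:charts}

The morphism $X \to S$ is proper and flat. Its fibers $X_a$ are integral hypersurfaces in $\BP(1,1,1,2)$, and in particular they are Cohen--Macaulay. The stack $X$ is smooth, since it is covered by the following open sets.

\medskip

\begin{itemize}

\item The set $\{h \neq 0\}$ is $U_0$, with $\delta_k = s_k/h$ and $Z = n/h^2$.

\medskip

\item The set $U_1 = \{s_3 \neq 0\}$ is an affine space with coordinates $a_2$ and
$$
\xi = s_2/s_3, \qquad \tau = h/s_3, \qquad \nu = n/s_3^2.
$$
On it we have $a_3 = \xi^3-a_2\xi-\tau\nu$, $\delta_2 = \xi/\tau$ and $\delta_3 = 1/\tau$.

\medskip

\item The set $U_2 = \{n \neq 0\}$ is the quotient stack of $\Spec A[s_2,s_3]$ by the involution $s_k \mapsto -s_k$. Here we set $n=1$, so that $h = \prod_i (s_2-s_3x_i)$.

\end{itemize}

\medskip

The boundary $Y = \{h=0\}$ is an irreducible divisor, and we identify $\CO(-1)$ with $\CO(-Y)$. The form
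$$
\vol = da_2 \wedge da_3 \wedge d\delta_2 \wedge d\delta_3 = \pm \tau^{-2}\, da_2 \wedge d\xi \wedge d\tau \wedge d\nu
$$
has a double pole along $Y$. Hence $d\delta_2 \wedge d\delta_3$ gives an isomorphism
\begin{equation}
\label{eqn:canonical}
\omega_{X/S} \cong \CO(-2Y).
\end{equation}

\medskip

\subsection{The bundle $\CT$}

\begin{definition}
Let $\CT$ be the sheaf of rational vector fields $v$ on $X$ which are regular away from $Y$, and for which the four functions
$$
\iota(v) = \big( da_2(v),\, da_3(v),\, \theta_2(v),\, \theta_3(v) \big)
$$
are regular.
\end{definition}

\medskip

\noindent We obtain a map $\iota \colon \CT \to \CO^{\oplus 4}$. Formula \eqref{eqn:theta} shows that
\begin{equation}
\label{eqn:det}
da_2 \wedge da_3 \wedge \theta_2 \wedge \theta_3 = \det G \cdot \vol.
\end{equation}

\medskip

\begin{proposition}
\label{prop:free}
The sheaf $\CT$ is locally free of rank four, and $\vol$ trivializes its determinant.
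\end{proposition}

\begin{proof}
This is clear on $U_0$. For $i = 1,2$, we will find regular $1$-forms $\omega_1,\dots,\omega_4$ on $U_i \cap U_0$ such that

\medskip

\begin{itemize}
\item[(a)] $\omega_1 \wedge \dots \wedge \omega_4 = \pm \vol$;
\item[(b)] $da_2,da_3,\theta_2,\theta_3$ are $\CO(U_i)$-linear combinations of $\omega_1,\dots,\omega_4$.
\end{itemize}

\medskip

\noindent These conditions suffice. Indeed, the dual vector fields $v_1,\dots,v_4$ then lie in $\CT$. If $\sum f_lv_l$ is a local section of $\CT$, then the $f_l$ are regular away from $Y$. By \eqref{eqn:det} and Cramer's rule, they are also regular away from $\{\det G = 0\}$. These two divisors have no common component, so the $f_l$ are regular.

\medskip

On $U_1$, put $\pi = (3\xi^2-a_2)/\tau$, and take the forms
\begin{equation}
\label{eqn:frame 1}
d\xi, \qquad d\pi, \qquad d\tau/\tau, \qquad d\nu.
\end{equation}
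Property (a) follows from the formula for $\vol$ above. Substitution in \eqref{eqn:theta} gives
\begin{equation}
\label{eqn:on u1}
\begin{aligned}
da_2 &= 6\xi\, d\xi - \tau\, d\pi - (3\xi^2-a_2)\, d\tau/\tau, \\
\theta_2 &= \xi\, d\pi + \nu\, d\tau/\tau - 2\, d\nu, \\
\theta_3 &= -3\nu\, d\xi + (\xi^2 - \tfrac 23 a_2)\, d\pi + 2\xi\nu\, d\tau/\tau - \xi\, d\nu.
\end{aligned}
\end{equation}
Since $a_3$ is a polynomial in $a_2,\xi,\tau,\nu$, this proves (b).

\medskip

On $U_2$, put $z_i = s_2-s_3x_i$. Define rational $1$-forms $\eta_1,\eta_2,\eta_3$ by
\begin{equation}
\label{eqn:eta}
dx_i - z_i^2\, dy_i = \eta_1 + x_i\eta_2 + x_i^2\eta_3, \qquad i = 1,2,3.
\end{equation}
They are invariant under $S_3$ and under $s_k \mapsto -s_k$, and they are regular where $h\Delta \neq 0$.

\medskip

By \eqref{eqn:y}, we have $y_i-y_j = (x_i-x_j)/(z_iz_j)$. Hence $y_i = 1/(s_3z_i)+b$, where $b = -\frac 13 \sum_i 1/(s_3z_i)$ is a regular function on $\{hs_3 \neq 0\}$. Differentiating, we find
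$$
dx_i - z_i^2\, dy_i = \frac{z_i\, ds_3}{s_3^2} + \frac{ds_2-x_i\, ds_3}{s_3} - z_i^2\, db.
$$
The right-hand side is quadratic in $x_i$, so the $\eta_l$ are also regular where $hs_3 \neq 0$. As $\{\det G = s_3 = 0\}$ has codimension two, they are regular on $U_2 \cap U_0$. We take the forms
\begin{equation}
\label{eqn:frame 2}
\eta_2, \qquad \eta_3, \qquad \theta_2, \qquad \theta_3.
\end{equation}
Pairing \eqref{eqn:eta} with $\nabla a_k$ gives
$$
da_k = G_{k2}\eta_2 + G_{k3}\eta_3 + \sum_i (\nabla a_k)_i\, z_i^2\, dy_i.
$$
The last sum is an $\CO(U_2)$-linear combination of $\theta_2$ and $\theta_3$, because $x_i^3 = a_2x_i+a_3$ and $\sum_i dy_i = 0$. This proves (b). Comparing with \eqref{eqn:det} then proves (a).
\end{proof}

\medskip

Thus $\CE = \Lambda^\bullet((\CT^\vee)^{\oplus g}) \otimes \CO(-Y)$ is a vector bundle on $X$, with $\Gamma(U_0,\CE) = F$.

\medskip

\begin{proposition}
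\label{prop:action}
The action of $\BD$ on $F$ extends to an $A$-linear action on the sheaf $\CE$.
\end{proposition}

\begin{proof}
The forms $da_k$ are sections of $\CT^\vee$ by definition, and the vector fields $\partial_k$ are sections of $\CT$ by \eqref{eqn:theta}. This takes care of the $\psi_{k,j}$, and there is nothing to prove for $\beta_k$.

\medskip

Let $R$ be the cubic on the right-hand side of the equation of $X$. The vector field $\partial_k$ is induced by the degree zero derivation
$$
h \frac{\partial}{\partial s_k} + \frac{\partial R}{\partial s_k} \frac{\partial}{\partial n},
$$
which kills both $h$ and $hn-R$. So $\partial_k$ is regular on $X$ and preserves $\CO(-Y)$. By \eqref{eqn:theta}, its Lie derivative preserves the $A$-span of $da_2,da_3,\theta_2,\theta_3$. Hence it preserves $\CT$, and therefore $\CE$.
\end{proof}

\medskip

\subsection{The key vanishing}

We will use that $\CO(-k)$ has no cohomology on $\BP(1,1,1,2)$ for $1 \leq k \leq 4$.

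\medskip

\begin{proposition}
\label{prop:key}
For every $a \in S \setminus \{0\}$, we have $H^*(X_a,\CE|_{X_a}) = 0$.
\end{proposition}

\begin{proof}
Suppose first that $\det G(a) \neq 0$. Then $\iota$ trivializes $\CT|_{X_a}$. The sheaf $\CO_{X_a}(-1)$ is the cokernel of $\CO(-4) \hookrightarrow \CO(-1)$, so it has no cohomology.

\medskip

Otherwise, the roots corresponding to $a$ are $c,c,-2c$ for some $c \neq 0$. Thus $a_2 = 3c^2$ and $a_3 = -2c^3$. Put $\ell_0 = s_2-cs_3$ and $\ell_1 = s_2+2cs_3$. Then $X_a = \{hn = \ell_0^2\ell_1\}$, and we have a morphism
$$
f = [h:\ell_1] = [\ell_0^2:n] \colon X_a \longrightarrow \BP^1.
$$
It is flat, because $X_a$ is integral. Its fiber over $[w_0:w_1]$ is the complete intersection
$$
\big\{ w_1h = w_0\ell_1,\ w_1\ell_0^2 = w_0n \big\} \subset \BP(1,1,1,2).
$$
The Koszul resolution of $\CO(-1)$ on this fiber only involves $\CO(-1),\dots,\CO(-4)$. Therefore
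\begin{equation}
\label{eqn:pushforward}
Rf_*\CO(-1) = 0.
\end{equation}

\medskip

We claim that $\iota$ has rank three at every point of $X_a$. Its determinant $\det G$ vanishes at $a$, and has nonzero differential there. This proves the claim at all points where $X \to S$ is smooth. The only other point is $h = n = \ell_0 = 0$, which is the point $\tau = \nu = 0$, $\xi = c$ of $U_1$. At that point, \eqref{eqn:on u1} becomes
$$
da_2 = 6c\, d\xi, \qquad \theta_2 = c\, d\pi - 2\, d\nu, \qquad \theta_3 = -c^2 d\pi - c\, d\nu.
$$
These are linearly independent, which proves the claim.

\medskip

On $X_a \cap U_0$, formula \eqref{eqn:theta} gives the following relation between sections of $\CT^\vee|_{X_a}$:
$$
h\,(c\,\theta_2+\theta_3) = \ell_1 (c\, da_2+da_3).
$$
Consider the surjection $\CO^{\oplus 4} \to \CO(1)$ on $\BP^1$ with entries $(-cw_1,-w_1,cw_0,w_0)$, and let $\mathcal{K}$ be its kernel. The image of $\iota|_{X_a}$ and $f^*\mathcal{K}$ are subbundles of $\CO^{\oplus 4}$ which agree on a dense open set, so they are equal. Since $\det \CT$ is trivial, we obtain an exact sequence
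$$
0 \longrightarrow f^*\CO(1) \longrightarrow \CT|_{X_a} \longrightarrow f^*\mathcal{K} \longrightarrow 0.
$$
Consequently, $\CE|_{X_a}$ has a filtration whose quotients have the form $f^*\mathcal{V} \otimes \CO(-1)$, for vector bundles $\mathcal{V}$ on $\BP^1$. We conclude by \eqref{eqn:pushforward} and the projection formula.
\end{proof}

\bigskip

\section{Duality and the Chern filtration}
\label{sec:duality}

In this Section, we show that the cohomology of $\CE$ is the cyclic $\BD$-module generated by $\lambda$, and we compute its character. This will force \eqref{eqn:surjection} to be an isomorphism.

\medskip

\subsection{A cyclic module}

By Proposition \ref{prop:action}, we have $\BD$-modules
$$
L = H^2(X,\CE) \qquad \text{and} \qquad M = H^0(X,\CE \otimes_A E).
$$

\begin{proposition}
\label{prop:embedding}
Restriction to $U_0$ embeds $M$ into $F \otimes_A E \cong \BD^\vee$, and the image contains $\lambda$.
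\end{proposition}

\begin{proof}
The module $E$ is the union of its finite length submodules $E'$, all of which are supported at $0 \in S$. By flatness, $\CE \otimes_A E'$ is a subsheaf of $\CE \otimes_A E$, and it is an iterated extension of copies of $\CE|_{X_0}$. The fiber $X_0$ is integral and meets $U_0$, so restriction to $U_0$ is injective.

\medskip

The form $\Theta$ is a global section of $\Lambda^\bullet((\CT^\vee)^{\oplus g})$, and the functions $\delta_k/Z = hs_k/n$ are sections of $\CO(-Y)$ on $U_2$. By Proposition \ref{prop:form}, $\lambda$ therefore extends to a section of some $\CE \otimes_A E'$ on $U_0 \cup U_2$. The only point of $X_0$ outside this open set is the origin of $U_1$. As $X_0$ is a Cohen--Macaulay surface, $\CE \otimes_A E'$ has depth two there. Hence the section extends to all of $X$.
\end{proof}

\medskip

\begin{proposition}
\label{prop:cyclic}
We have $H^i(X,\CE) = 0$ for $i \neq 2$. The $\BD$-modules $L$ and $M$ are finite-dimensional, isomorphic and cyclic.
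\end{proposition}

\begin{proof}
By cohomology and base change, $R\Gamma(X,\CE)$ is represented by a complex of finitely generated projective $A$-modules in degrees $0,1,2$. Its cohomology is supported at $0 \in S$, by Proposition \ref{prop:key}. Since $A$ has depth two at the origin, the acyclicity lemma \cite{PS} shows that $H^0$ and $H^1$ vanish. Thus
$$
R\Gamma(X,\CE) \cong L[-2],
$$
with $L$ of finite length. It follows that $M \cong \Tor_2^A(L,E)$. The \v{C}ech complex
$$
A \longrightarrow A[a_2^{-1}] \oplus A[a_3^{-1}] \longrightarrow A[a_2^{-1},a_3^{-1}]
$$
is a flat resolution of $E$, and it shows that $\Tor_2^A(L,E) \cong L$. Both isomorphisms commute with all $A$-linear endomorphisms of the sheaf $\CE$. Hence $M \cong L$ as $\BD$-modules.

\medskip

By Proposition \ref{prop:free} and \eqref{eqn:canonical}, the top degree component of the exterior product is a perfect pairing $\CE \otimes \CE \to \omega_{X/S}$. Relative Serre duality (see \cite{Ni} for Deligne--Mumford stacks) gives
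\begin{equation}
\label{eqn:serre}
M \cong \Hom_X(\CE,\omega_{X/S} \otimes_A E) \cong \Hom_A(L,E) \cong \Hom_\BC(L,\BC).
\end{equation}

\medskip

Every generator of $\BD$ is self-adjoint up to sign for the resulting pairing of $L$ with $M$. For $\beta_k$ and $\psi_{k,j}$, this already holds for the pairing of sheaves. For $\alpha_k$, it follows from the Leibniz rule, provided that the Lie derivative along $\partial_k$ acts as zero on $H^2(X,\omega_{X/S}) \cong A$. To see this, let $\BC^*$ rescale $\delta_2,\delta_3$ and fix $a_2,a_3$. This action extends to $X$, and $\partial_k$ has nonzero weight for it. But $H^2(X,\omega_{X/S})$ is concentrated in a single weight, so $\partial_k$ acts as zero.

\medskip

Let $\BD_+ \subset \BD$ be the augmentation ideal. We have shown that \eqref{eqn:serre} identifies the dual of $L/\BD_+L$ with the socle of $M$. By Proposition \ref{prop:embedding}, this socle is one-dimensional. Nakayama's lemma now shows that $L$ is cyclic.
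\end{proof}

\medskip

\subsection{The character}

Let a two-dimensional torus act on $X$ so that
$$
a_2,\ a_3,\ h,\ s_2,\ s_3,\ n \qquad \text{have weights} \qquad q^2t^2,\ q^3t^3,\ q^3,\ q,\ t^{-1},\ 1.
$$
Then $\delta_2,\delta_3,x_i,y_i$ have weights $q^{-2}, q^{-3}t^{-1}, qt, q^{-1}t$, and the bundle $\CT$ is equivariant. We make $\CE$ equivariant after multiplying the natural weight of every $1$-form by $t^{-1}$. With this convention, each generator of $\BD$ acts with the weight assigned to it in Subsection \ref{sub:notations}. The maps $L \cong M \hookrightarrow \BD^\vee$ are homogeneous up to overall shifts.

\medskip

\begin{proposition}
\label{prop:character}
The character of $L$ is $q^{5-5g}t^{1-3g}\, \Phi(q,t)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cyclic} and the Koszul resolution of $0 \in S$, the character of $L$ is
$$
\frac{\chi(X_0,\CE|_{X_0})}{(1-q^2t^2)(1-q^3t^3)}.
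$$
The coarse space of $X_0$ has three fixed points, namely the origins of the charts, and each chart is contracted to its origin by a one-parameter subgroup. By the Lefschetz formula for coherent sheaves \cite{BFQ,Th}, the numerator is the sum of the characters of $\Gamma(U_i \cap X_0,\CE|_{X_0})$, viewed as rational functions. By flatness, the character of $L$ is therefore $\chi_0+\chi_1+\chi_2$, where $\chi_i$ is the character of $\Gamma(U_i,\CE)$.

\medskip

On $U_0$, the forms $da_k,d\delta_k$ have twisted weights $(q^2t)^{\pm 1}, (q^3t^2)^{\pm 1}$. Hence
$$
\chi_0 = \frac{(q^5t^3)^{-g}(1+q^2t)^{2g}(1+q^3t^2)^{2g}}{(1-q^2t^2)(1-q^3t^3)(1-q^{-2})(1-q^{-3}t^{-1})}.
$$

\medskip

On $U_1$, the coordinates $a_2,\xi,\tau,\nu$ have weights $q^2t^2, qt, q^3t, t^2$, and $\tau$ generates $\CO(-Y)$. The forms \eqref{eqn:frame 1} have twisted weights $q,q^{-1},t^{-1},t$. Hence
$$
\chi_1 = \frac{q^3t \cdot (qt)^{-g}(1+q)^{2g}(1+t)^{2g}}{(1-q^2t^2)(1-qt)(1-q^3t)(1-t^2)}.
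$$

\medskip

On $U_2$, the sections of $\CO(-Y)$ are $h$ times the odd elements of $A[s_2,s_3]$. The forms \eqref{eqn:frame 2} have twisted weights $t^{-1}, q^{-1}t^{-2}, t, qt^2$. Hence
$$
\chi_2 = \frac{q^3(q+t^{-1}) \cdot (qt^3)^{-g}(1+t)^{2g}(1+qt^2)^{2g}}{(1-q^2t^2)(1-q^3t^3)(1-q^2)(1-t^{-2})}.
$$

\medskip

After division by $q^{5-5g}t^{1-3g}$, the functions $\chi_0$, $\chi_2$, $\chi_1$ become the first, second and third terms of \eqref{eqn:phi}, respectively.
\end{proof}

\medskip

\subsection{Comparison}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:model}]
Let $\mu \in \BD^\vee$ be a homogeneous generator of $M$, which exists by Proposition \ref{prop:cyclic}. By Proposition \ref{prop:character}, the Hilbert series of $\BD/\Ann(\mu)$ is a monomial times $\Phi(q,t)$. Both are power series in $q,t$ with constant term $1$, so they are equal.

\medskip

By \eqref{eqn:betti}, the top cohomological degree of $\BD/\Ann(\mu)$ is then $16(g-1)$. Thus $\mu$ is supported in this cohomological degree, and so is $\lambda$. Proposition \ref{prop:embedding} gives $\lambda = \rho\mu$ for some $\rho \in \BD$, and we may take $\rho$ of cohomological degree zero. As $\lambda \neq 0$, it is a nonzero scalar multiple of $\mu$.

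\medskip

Therefore $\BD/\Ann(\lambda) \cong L$ has Hilbert series $\Phi(q,t)$. By \eqref{eqn:betti} again, it has the same dimension as $H^*(N)$. The surjection \eqref{eqn:surjection} is thus an isomorphism. Together with the vanishing in Proposition \ref{prop:cyclic}, this proves both theorems.
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor:main}]
The pairing $(\rho,\sigma) \mapsto \lambda(\rho\sigma)$ is perfect on $\BD/\Ann(\lambda)$ by definition. We have just identified this algebra with $\gr^C H^*(N)$, and the pairing is $\kappa^{-1}$ times the one induced by the intersection form. The symmetry follows, because $\lambda$ is supported in weight $q^{10(g-1)}t^{6(g-1)}$. Finally, the second and third terms of \eqref{eqn:phi} vanish at $t=-1$, while the first becomes $(1-q^2)^{2g-2}(1+q^3)^{2g-2}$.
\end{proof}

\bigskip

\end{document}
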